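\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\R{\mathbb R}
\newcommand\cN{\mathcal N}
\newcommand\cM{\mathcal M}
\newcommand\cC{\mathcal C}
\newcommand\cH{\mathcal H}
\newcommand\cE{\mathcal E}

\begin{document}

\title[Fractional problems on arbitrary exterior domains]
{Positive solutions for fractional elliptic problems on arbitrary exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the problem
$$
(-\Delta)^s u+u=|u|^{p-2}u\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^N\setminus\Omega,
$$
has a positive solution whenever $\R^N\setminus\Omega$ is compact, for all $N\ge1$, $s\in(0,1)$ and $p\in(2,2^*_s)$. Nothing is assumed about the size, shape or regularity of the hole. The energy of the solution is below twice the ground state level of $\R^N$, and the factor two is optimal. The proof uses cones of polarized functions, and it does not need uniqueness of positive solutions in $\R^N$. For this reason it also covers nonhomogeneous nonlinearities, including some with $s=1$ for which that uniqueness fails.
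\end{abstract}

\subjclass[2020]{Primary 35R11; Secondary 35J20, 35B09, 58E05}
\maketitle

\section{Introduction}

This paper is devoted to the problem
$$
\left\{
\begin{array}{ll}
(-\Delta)^{s}u+u=|u|^{p-2}u&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{in }\R^N\setminus\Omega.
\end{array}
\right.
\leqno{(P)}
$$
Here $s\in(0,1)$ and $2<p<2^*_s$, with $2^*_s=\frac{2N}{N-2s}$ if $N>2s$ and $2^*_s=\infty$ otherwise. The set $\Omega$ is an \emph{exterior domain}, by which we only mean that the hole $K=\R^N\setminus\Omega$ is compact. Solutions are sought in $X_0^s$, the closure of $C_0^\infty(\Omega)$ in $H^s(\R^N)$.

For $s=1$, Benci and Cerami \cite{BC} showed that minimization cannot produce a solution, and they found one at a higher level when $K$ is small. Bahri and Lions \cite{BLions} removed the smallness condition; see also the min-max procedure of Bahri and Li \cite{BLi}. These arguments use the following property of the limit problem, which for $s=1$ is Kwong's theorem \cite{Kw}:
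\begin{itemize}
\item[$(U)$] the equation posed in $\R^N$ has only one positive solution in $H^s(\R^N)$, up to translations.
\end{itemize}
If $m$ denotes the ground state level in $\R^N$, then $(U)$ gives the Palais--Smale condition on $(m,2m)$. For the role of $(U)$ with other nonlinearities, see Maia and Pellacci \cite{MP} and the introduction of \cite{CMP}.

For $s\in(0,1)$ and $N>2s$, Alves, Molica Bisci and Torres Ledesma \cite[Theorem 1.1]{AMT} obtained a nontrivial nonnegative solution when $\partial\Omega$ is smooth and $K$ lies in a sufficiently small ball. Related problems are treated in \cite{AT2,Yi}. The main obstacle to admitting large holes is that $(U)$ is not available. Frank and Lenzmann \cite{FL} and Frank, Lenzmann and Silvestre \cite{FLS} proved uniqueness of \emph{ground states}. Uniqueness among all positive solutions is known for $N=1$ and certain $s,p$, by Amick and Toland \cite{AmT}, Fall and Weth \cite{FW}, and Jiang, Zeng and Zhou \cite{JZZ}, but to our knowledge it is open in general. Thus \'Ev\'equoz and Fall \cite{EF}, who adapted the Bahri--Li procedure to fractional equations with potentials in $\R^N$, take $(U)$ as a hypothesis. The same issue arises in \cite[Corollary 3.4]{AMT}, where a profile escaping to infinity is identified with the ground state.

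We remove the smallness condition without using $(U)$.

\begin{theorem}\label{T1}
Let $N\ge1$, $s\in(0,1)$ and $p\in(2,2^*_s)$. Then $(P)$ has a solution in every exterior domain.
\end{theorem}

This is a special case of a more precise result for
$$
(-\Delta)^su+u=f(u)\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u\in X^s_0.
\leqno{(P_f)}
$$
The following assumptions are in force throughout the paper.
\begin{itemize}
\item[$(A)$] $\Omega$ is an exterior domain. Either $s\in(0,1)$ and $N\ge1$, or $s=1$, $N\ge2$ and $\Omega$ is connected.
\item[$(f)$] $f\in C^1([0,\infty))$, and there are $2<q\le p<2^*_s$ such that
$$0<(q-1)f(t)\le tf'(t)\le(p-1)f(t)\qquad\text{for all }t>0.$$
\end{itemize}
Any finite sum of superlinear subcritical powers with positive coefficients satisfies $(f)$. Let $I$ be the energy functional and $m$ the ground state level in $\R^N$ (see Section \ref{S2}), and put
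$$
e(\Omega):=\inf\{I(u):\ u\text{ solves }(P_f)\}.
$$

\begin{theorem}\label{T2}
Under $(A)$ and $(f)$, problem $(P_f)$ has a solution, $e(\Omega)$ is attained, and
$$
m\le e(\Omega)<2m.
$$
The first inequality is strict unless $X_0^s=H^s(\R^N)$.
\end{theorem}

The next theorem shows that these bounds are optimal.

\begin{theorem}\label{T3}
Let $\Omega_\rho=\{x\in\R^N:|x|>\rho\}$. Then $e(\Omega_\rho)\to2m$ as $\rho\to\infty$. If $N>2s$, then $e(\Omega_\rho)\to m$ as $\rho\to0$.
\end{theorem}

Property $(U)$ can fail under $(f)$. Indeed, for $s=1$ and $N=3$, D\'avila, del Pino and Guerra \cite{DPG} found sums of two subcritical powers with at least three positive radial solutions. So Theorem \ref{T2} seems to be new for $s=1$ as well. The case $N=s=1$ has to be excluded. There, the first integral $(u')^2=u^2-2\int_0^uf$ forces a finite energy Dirichlet solution on a half-line to vanish.

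Let us describe the method. We do not prove the Palais--Smale condition on $(m,2m)$. Instead, we construct one Palais--Smale sequence that cannot escape. To a half-space $H\supset K$ we associate the cone $\cC_H$ of functions that lie below their reflection in $H$. We build an energy decreasing map that preserves $2N$ such cones. It also sends every almost stationary point with little mass in $H$ into $\cC_H$, \emph{whatever its profile}. A topological argument gives arbitrarily long orbits that avoid all the cones. These orbits contain almost critical points with a definite amount of mass in each of the $2N$ half-spaces, and below the level $2m$ this implies compactness.

Several ingredients come from earlier work. The test functions with two bumps are those of \cite{BLi,BLions}, used for $s<1$ in \cite{EF}. Barycenter maps appear in \cite{BC,AMT}. For polarization see Brock and Solynin \cite{BS}, and for its use in minimax arguments see Van Schaftingen \cite{VS}. Looking for critical points outside invariant sets is a standard way to find nodal solutions \cite{LS,LLW}. What is new here is the use of polarization cones, through Proposition \ref{descent}, as a substitute for $(U)$.

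The plan of the paper is the following. Section \ref{S2} sets up the variational framework, and Section \ref{S3} studies Palais--Smale sequences below $2m$. The descent map is constructed in Section \ref{S4}, and the test functions are estimated in Section \ref{S5}. The theorems are proved in Sections \ref{S6} and \ref{S7}.

\section{Preliminary results}\label{S2}

We write $B_\varrho$ for the open ball of radius $\varrho$ centered at $0$, $|\cdot|_p$ for the norm of $L^p(\R^N)$, and $u^\pm=\max\{\pm u,0\}$. Integrals with no domain indicated are over $\R^N$. The letters $c,C$ denote positive constants that may change from line to line.

For $s<1$, the Hilbert space $H^s(\R^N)$ has the norm
$$
\|u\|^2=\frac{c_{N,s}}2\iint\frac{|u(x)-u(x')|^2}{|x-x'|^{N+2s}}\,dx\,dx'+\int u^2,
$$
where $c_{N,s}$ is the constant in the definition of $(-\Delta)^s$. Its value is irrelevant, since it can be changed by a dilation. For $s=1$ we take $\|u\|^2=\int(|\nabla u|^2+u^2)$. The scalar product is $\langle\cdot,\cdot\rangle$, and $S$ is a constant such that $|u|_p^2\le S\|u\|^2$. In both cases
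\begin{equation}\label{sign}
\langle u^+,u^-\rangle\le0,\qquad\text{and hence}\qquad\|u^\pm\|\le\|u\|.
\end{equation}
When $\partial\Omega$ is smooth, $X_0^s=X_0^s(\Omega)$ is the space used in \cite{AMT}; see Theorem 2.2 there.

\begin{lemma}\label{ideal}
Let $u\in X_0^s$.
\begin{itemize}
\item[$(i)$] If $v\in H^s(\R^N)$ and $0\le v\le|u|$ a.e.\ in a neighborhood of $K$, then $v\in X_0^s$.
\item[$(ii)$] If $u\ge c>0$ a.e.\ in a neighborhood of $K$, then $X_0^s=H^s(\R^N)$.
\end{itemize}
\end{lemma}

\begin{proof}
By cut-off and mollification, $X^s_0$ contains every element of $H^s(\R^N)$ that vanishes near $K$. Take $\chi\in C_0^\infty(\R^N,[0,1])$ supported in the given neighborhood and equal to $1$ near $K$. Then $(1-\chi)v\in X_0^s$. Let $\varphi_n\in C_0^\infty(\Omega)$ converge to $u$. The functions $\min\{\chi v,|\varphi_n|\}$ vanish near $K$, are bounded in $H^s(\R^N)$, and converge to $\chi v$ in $L^2$. Since $X^s_0$ is weakly closed, $\chi v\in X^s_0$, which proves $(i)$. For $(ii)$, apply $(i)$ to small multiples of $\varphi^\pm$, with $\varphi\in C_0^\infty(\R^N)$.
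\end{proof}

Extend $f$ by zero to $t<0$, and set $F(t)=\int_0^tf$ and $g(t)=\frac12tf(t)-F(t)$. Condition $(f)$ gives
\begin{equation}\label{hom}
\lambda^{q-1}f(t)\le f(\lambda t)\le\lambda^{p-1}f(t),\qquad qF(t)\le tf(t)\qquad(t\ge0,\ \lambda\ge1).
\end{equation}
It follows that $f'(t)\le C(|t|^{q-2}+|t|^{p-2})$, so there is $C_0>0$ with
\begin{equation}\label{fprime}
0\le f'(t)\le\tfrac1{16}+C_0|t|^{p-2}.
\end{equation}
Also $0\le g'(t)\le C(t+t^{p-1})$ for $t\ge0$. The energy functional
$$
I(u)=\frac12\|u\|^2-\int F(u)
$$
is of class $C^1$ on $H^s(\R^N)$, and $I'$ is Lipschitz on bounded sets. Since $F$ is convex,
\begin{equation}\label{convex}
I(u+v)\le I(u)+I'(u)v+\tfrac12\|v\|^2.
\end{equation}

For $u\in L^2\cap L^p$, let $Tu\in X_0^s$ be defined by $\langle Tu,\varphi\rangle=\int f(u)\varphi$ for all $\varphi\in X_0^s$. By \eqref{fprime}, the map $T:L^2\cap L^p\to X_0^s$ is continuous. Testing with $(Tu)^-$ and using \eqref{sign}, we get $Tu\ge0$. The gradient of $I$ in $X_0^s$ is $\nabla I(u)=u-Tu$.

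We shall use the standard fact that every nonzero critical point $u\ge0$ of $I$ in $X_0^s$ solves $(P_f)$ pointwise. Indeed, Moser iteration gives $u\in L^\infty$; the usual test functions are admissible by Lemma \ref{ideal}. Interior estimates (see \cite[Section 2]{RS} for $s<1$) then give $u\in C^{2s+\beta}_{\rm loc}(\Omega)$ for some $\beta>0$. If $s<1$ and $u(x_0)=0$ at some $x_0\in\Omega$, then $(-\Delta)^su(x_0)<0$, against the equation. If $s=1$, positivity follows from the strong maximum principle.

Finally, we define
$$
\cN_\infty=\{u\in H^s(\R^N)\setminus\{0\}:\ u\ge0,\ I'(u)u=0\},\qquad m=\inf_{\cN_\infty}I,
$$
$$
\cN=\cN_\infty\cap X_0^s,\qquad \cM=\{u\in\cN:\ I(u)\le2m\}.
$$
For $0\le u\in H^s(\R^N)\setminus\{0\}$ we put $r(u)=\|u\|^2/\int f(u)u$.

\begin{lemma}\label{nehari}
\begin{itemize}
\item[$(i)$] For $0\le u\in H^s(\R^N)\setminus\{0\}$ there is a unique $t(u)>0$ such that $\pi(u):=t(u)u\in\cN_\infty$. It is the only maximum point of $t\mapsto I(tu)$ on $[0,\infty)$, it depends continuously on $u$, and it lies between $r(u)^{1/(p-2)}$ and $r(u)^{1/(q-2)}$.
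\item[$(ii)$] There is $\nu>0$ such that $|u|_p\ge\nu$ and $I(u)=\int g(u)\ge(\frac12-\frac1q)\|u\|^2$ on $\cN_\infty$. In particular, $m>0$ and $\cM$ is bounded.
\item[$(iii)$] There is $\varepsilon_0>0$ such that, if $u\in\cM$, $v\ge0$ and $\|v-u\|\le\varepsilon_0$, then $v\neq0$ and
$$\|\pi(v)-u\|\le C\|v-u\|,\qquad I(\pi(v))\le I(v)+C\|v-u\|^2.$$
\item[$(iv)$] If $\{w_n\}$ is a bounded sequence of nonzero nonnegative functions in $H^s(\R^N)$ and $\limsup r(w_n)\le1$, then $\liminf\int g(w_n)\ge m$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ We have $\frac d{dt}I(tu)=t(\|u\|^2-\psi(t))$, where $\psi(t)=t^{-1}\int f(tu)u$. By \eqref{hom}, $\psi$ is an increasing bijection of $(0,\infty)$, and $\psi(t)/\psi(1)$ lies between $t^{q-2}$ and $t^{p-2}$. This gives all the assertions except continuity, which follows from the bounds and uniqueness.

$(ii)$ On $\cN_\infty$, \eqref{fprime} yields $\frac{15}{16}\|u\|^2\le C_0|u|_p^p\le C_0S|u|_p^{p-2}\|u\|^2$. The rest follows from \eqref{hom}.

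$(iii)$ The functionals $\|v\|^2$ and $\int f(v)v$ are Lipschitz on bounded sets. At $u$ they take the same value, which is at least $\nu^2/S$. Hence $|r(v)-1|\le C\|v-u\|$, and so $|t(v)-1|\le C\|v-u\|$. This gives the first inequality. The second follows because the derivative of $t\mapsto I(tv)$ is locally Lipschitz, uniformly in $v$, and vanishes at $t(v)$.

$(iv)$ By $(i)$, $t_n:=\max\{1,t(w_n)\}\to1$. Since $g$ is nondecreasing, $m\le\int g(t_nw_n)=\int g(w_n)+o(1)$.
\end{proof}

\begin{lemma}\label{gradient}
For a sufficiently small fixed $h\in(0,1)$, the formula $D(u)=\pi((1-h)u+hTu)$ defines a continuous map $D:\cM\to\cM$, and
$$
I(D(u))\le I(u)-\tfrac h2\|\nabla I(u)\|^2,\qquad\|D(u)-u\|\le C\|\nabla I(u)\|.
$$
\end{lemma}

\begin{proof}
The function $v=(1-h)u+hTu=u-h\nabla I(u)$ is nonnegative, and $\nabla I$ is bounded on $\cM$. So Lemma \ref{nehari}$(iii)$ applies when $h$ is small. It gives the second inequality and, together with \eqref{convex}, $I(D(u))\le I(u)-(h-Ch^2)\|\nabla I(u)\|^2$.
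\end{proof}

\section{A compactness result below the level $2m$}\label{S3}

The next lemma is a variant of the splitting lemmas in \cite{BC,AMT}. We allow the domain to vary, as this is needed for Theorem \ref{T3}.

\begin{lemma}\label{onebump}
Let $\Omega_n$ be exterior domains and let $u_n\in\cN_\infty\cap X_0^s(\Omega_n)$. Suppose that $\limsup I(u_n)<2m$ and that the norm of $I'(u_n)$ in $X_0^s(\Omega_n)^*$ tends to $0$. Then, along a subsequence, there are $y_n\in\R^N$ such that $u_n(\cdot+y_n)$ converges in $L^2\cap L^p$.
\end{lemma}

\begin{proof}
The sequence is bounded in $H^s(\R^N)$. Summing the Sobolev inequality over the unit cubes $Z$ of a grid, we obtain
$$
\nu^p\le|u_n|_p^p\le C\|u_n\|^2\sup_Z\|u_n\|_{L^p(Z)}^{p-2}.
$$
So, after translating $u_n$ and $\Omega_n$ and passing to a subsequence, $u_n\to U\ne0$ weakly in $H^s(\R^N)$, in $L^p_{\rm loc}$, and a.e. Set
$$
w_n=(u_n-U)^+,\qquad z_n=(u_n-U)^-,\qquad\phi_n=u_n-w_n=U-z_n.
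$$
Then $w_n,z_n\rightharpoonup0$ in $H^s(\R^N)$. Since $0\le z_n\le U$, we have $z_n\to0$ in $L^2\cap L^p$. It therefore suffices to show that $\|w_n\|\to0$. Note that $w_n,\phi_n\in X_0^s(\Omega_n)$ by Lemma \ref{ideal}, because $0\le w_n\le u_n$.

Testing with $\phi_n$ and using $\langle w_n,z_n\rangle\le0$, we find
$$
\|\phi_n\|^2+\langle w_n,U\rangle\le\langle u_n,\phi_n\rangle=\int f(u_n)\phi_n+o(1)\le\int f(u_n)U+o(1).
$$
Hence $\|U\|^2\le\int f(U)U$, and Lemma \ref{nehari}$(iv)$ gives $\int g(U)\ge m$.

Testing with $w_n$, we find in the same way
$$
\|w_n\|^2+\langle U,w_n\rangle\le\langle u_n,w_n\rangle=\int f(U+w_n)w_n+o(1).
$$
By \eqref{fprime},
$$
0\le\int\big(f(U+w_n)-f(w_n)\big)w_n\le C\int\big(Uw_n+U^{p-1}w_n+Uw_n^{p-1}\big).
$$
The right side tends to $0$, since $w_n\rightharpoonup0$ in $L^2$ and $L^p$, and $w_n^{p-1}\rightharpoonup0$ in $L^{p/(p-1)}$. Thus $\|w_n\|^2\le\int f(w_n)w_n+o(1)$.

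Suppose that $\|w_n\|\ge c$ along a subsequence. Then $\limsup r(w_n)\le1$, so $\liminf\int g(w_n)\ge m$. Since $u_n\ge w_n$ and $w_n\to0$ in $L^p_{\rm loc}$, for every $\varrho>0$ we have
$$
I(u_n)=\int g(u_n)\ge\int_{B_\varrho}g(u_n)+\int_{\R^N\setminus B_\varrho}g(w_n)\ge\int_{B_\varrho}g(U)+m+o(1).
$$
Letting $n\to\infty$ and then $\varrho\to\infty$, we get $\limsup I(u_n)\ge2m$, a contradiction.
\end{proof}

From now on we fix $R>0$ with $K\subset B_R$. We denote by $\cH$ the family of the $2N$ half-spaces
$$
H_i^\pm=\{x\in\R^N:\ \pm x_i<R\},\qquad i=1,\dots,N.
$$
Each of them contains $K$.

\begin{corollary}\label{compact}
Let $u_n\in\cN$ satisfy $\nabla I(u_n)\to0$, $\limsup I(u_n)<2m$, and
$$
\liminf\|u_n\|_{L^p(H)}>0\qquad\text{for every }H\in\cH.
$$
Then a subsequence converges in $X_0^s$ to a solution of $(P_f)$.
\end{corollary}

\begin{proof}
Take $y_n$ from Lemma \ref{onebump}. If $\{y_n\}$ were unbounded, then along a subsequence $\pm(y_n)_i\to+\infty$ for some index and sign. This would give $\|u_n\|_{L^p(H_i^\pm)}\to0$. So we may assume that $y_n$ converges. Then $u_n$ converges in $L^2\cap L^p$, and $u_n=\nabla I(u_n)+Tu_n$ converges in $X_0^s$. The limit is a nonzero nonnegative critical point.
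\end{proof}

We also need a ground state in $\R^N$ and its decay. Put
$$
\omega(t)=(1+t)^{-N-2s}\ \text{ if }s<1,\qquad\omega(t)=(1+t)^{-\frac{N-1}2}e^{-t}\ \text{ if }s=1.
$$
Because $N=s=1$ is excluded,
\begin{equation}\label{omega}
\omega(L)^2=o(\omega(2L))\qquad\text{as }L\to\infty.
\end{equation}

\begin{corollary}\label{ground}
There is $Q\in\cN_\infty$ with $I(Q)=m$. Any such $Q$ is a positive continuous solution of $(-\Delta)^sQ+Q=f(Q)$ in $\R^N$, and
\begin{equation}\label{decay}
c\,\omega(|x|)\le Q(x)\le C\omega(|x|).
\end{equation}
\end{corollary}

\begin{proof}
We use the preceding results with $\Omega=\R^N$. By Lemma \ref{gradient}, minimizers are critical points, and minimizing sequences satisfy $\nabla I(u_n)\to0$. By Lemma \ref{onebump} and the identity $u_n=\nabla I(u_n)+Tu_n$, a minimizing sequence has a convergent subsequence after translations. So $Q$ exists.

We have $Q=G*f(Q)$, where $G\in L^1$ is the positive kernel of $((-\Delta)^s+1)^{-1}$. Hence $Q$ is uniformly continuous and tends to $0$ at infinity.

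For $s<1$ we use two facts from \cite[Lemmas C.1 and C.2]{FLS}. First, $|x|^{N+2s}G(x)$ has a positive limit at infinity, which gives the lower bound. Second, if $V\in L^\infty$ tends to $0$ at infinity, then every $L^2$ eigenfunction of $(-\Delta)^s+V$ with negative eigenvalue is $O(|x|^{-N-2s})$. With $V=-f(Q)/Q$, this gives the upper bound.

For $s=1$ we use \cite[Theorem 2]{GNN}. It applies to positive solutions tending to $0$ when $f$ is nondecreasing and $f(t)=O(t^{q-1})$ at $0$ with $q>2$. It states that, after a translation, $|x|^{(N-1)/2}e^{|x|}Q(x)$ has a finite positive limit.
\end{proof}

\section{Polarization and a descent map}\label{S4}

Let $H$ be an open half-space containing $K$, and let $\sigma$ be the reflection across $\partial H$. For $0\le u\in X_0^s$, define
$$
u^H=\min\{u,u\circ\sigma\}\ \text{ in }H,\qquad u^H=\max\{u,u\circ\sigma\}\ \text{ in }\R^N\setminus H.
$$
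Thus the larger values are moved away from the hole. We have
\begin{equation}\label{polar}
u^H\in X_0^s,\qquad\|u^H\|\le\|u\|.
\end{equation}
Let us recall why. Polarization preserves the $L^2$ norm and, for $s=1$, the Dirichlet integral \cite{BS}. For $s<1$ and $x,x'\in H$, let $a,\bar a,b,\bar b$ be the values of $u$ at $x,\sigma x,x',\sigma x'$. The contribution of these points to the double integral is
$$
\frac{(a-b)^2+(\bar a-\bar b)^2}{|x-x'|^{N+2s}}+\frac{(a-\bar b)^2+(\bar a-b)^2}{|x-\sigma x'|^{N+2s}}.
$$
Since $|x-x'|<|x-\sigma x'|$, this does not increase when the pairs $(a,\bar a)$ and $(b,\bar b)$ are put in the same order. Finally, $0\le u^H\le u$ in $H\supset K$, so $u^H\in X^s_0$ by Lemma \ref{ideal}.

Consider the closed convex cone
$$
\cC_H=\{u\in X_0^s:\ 0\le u\le u\circ\sigma\text{ a.e.\ in }H\}=\{u\in X_0^s:\ u\ge0,\ u^H=u\}.
$$

\begin{lemma}\label{invariant}
$T(\cC_H)\subset\cC_H$. Consequently, $D(\cC_H\cap\cM)\subset\cC_H$.
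\end{lemma}

\begin{proof}
Let $u\in\cC_H$. The function $v=Tu\ge0$ is the unique minimizer of $\frac12\|\varphi\|^2-\int f(u)\varphi$ over $\varphi\in X_0^s$. Since $f$ is nondecreasing,
$$
\int f(u)(v^H-v)=\int_H\big(f(u\circ\sigma)-f(u)\big)(v-v\circ\sigma)^+\ge0.
$$
By \eqref{polar}, $v^H$ is also a minimizer. Hence $v^H=v$.
\end{proof}

The following estimate expresses that the hole repels a function with little mass in $H$. Define $\delta_0>0$ by $C_0S\delta_0^{p-2}=\frac1{16}$. This number does not depend on $\Omega$ or $H$.

\begin{lemma}\label{key}
Let $0\le u\in X_0^s$, $d=u^H-u$ and $E=\{x\in H:u(x)>u(\sigma x)\}$. Then $u+\frac12d\in\cC_H$. If $\|u\|_{L^p(E)}\le\delta_0$, then
$$
I'(u)d\le-\tfrac38\|d\|^2\qquad\text{and}\qquad I(u+\theta d)\le I(u)-\tfrac\theta8\|d\|^2\quad\text{for }0\le\theta\le\tfrac12.
$$
\end{lemma}

\begin{proof}
We have $d\circ\sigma=-d$, $d=u\circ\sigma-u$ in $E$, and $d=0$ in $H\setminus E$. So $u+\frac12d$ takes equal values at $x$ and $\sigma x$ if $x\in E$, and it coincides with $u$ at both points if $x\in H\setminus E$. This proves the first assertion.

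The inequality $\|u+d\|\le\|u\|$ means that $\langle u,d\rangle\le-\frac12\|d\|^2$. By \eqref{fprime} and H\"older's inequality,
$$
-\int f(u)d=\int_E\big(f(u)-f(u\circ\sigma)\big)|d|\le\int_E\big(\tfrac1{16}+C_0u^{p-2}\big)d^2\le\tfrac18\|d\|^2.
$$
Adding these gives the bound on $I'(u)d$. The last inequality follows from \eqref{convex}, since $-\frac38\theta+\frac12\theta^2\le-\frac\theta8$.
\end{proof}

\begin{proposition}\label{descent}
There are $\alpha,\delta>0$ and a continuous map $\Phi:\cM\to\cM$ such that, for all $u\in\cM$ and $H\in\cH$:
\begin{itemize}
\item[$(a)$] $I(\Phi(u))\le I(u)-\frac h2\|\nabla I(u)\|^2$;
\item[$(b)$] if $u\in\cC_H$, then $\Phi(u)\in\cC_H$;
\item[$(c)$] if $\|u\|_{L^p(H)}\le\delta$ and $I(u)-I(\Phi(u))\le\alpha$, then $\Phi(u)\in\cC_H$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $t_*=2^{p/(q-2)}$ and choose $\delta>0$ with $3\delta\le\min\{\delta_0/t_*,\nu/2\}$. Fix a continuous function $\vartheta:[0,\infty)\to[0,\frac12]$ equal to $\frac12$ on $[0,2\delta]$ and to $0$ on $[3\delta,\infty)$. For $H\in\cH$ and $u\in\cM$, put
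$$
\theta=\vartheta(\|u\|_{L^p(H)}),\qquad v=(1-\theta)u+\theta u^H,\qquad P_H(u)=\pi(v).
$$

\emph{Step 1: $P_H$ is continuous.} It suffices to check that $u\mapsto u^H$ is continuous in $H^s(\R^N)$. We have $u^H-u=k\circ\sigma-k$, where $k=\mathbf 1_H(u-u\circ\sigma)^+$. The map $w\mapsto w^+$ is continuous in $H^s(\R^N)$. Moreover, $w\mapsto\mathbf 1_Hw$ is a bounded linear map on the subspace $\{w\circ\sigma=-w\}$. For $s=1$ this holds because $w$ has zero trace on $\partial H$. For $s<1$ it follows from
$$
\frac{w(x)^2}{|x-\sigma x'|^{N+2s}}\le\frac{(w(x)-w(x'))^2}{|x-x'|^{N+2s}}+\frac{(w(x)-w(\sigma x'))^2}{|x-\sigma x'|^{N+2s}},\qquad x,x'\in H.
$$

\emph{Step 2: $P_H$ maps $\cM$ into $\cM$, and}
\begin{equation}\label{drop}
I(P_H(u))\le I(u)-c\|P_H(u)-u\|^2.
\end{equation}
If $\theta=0$, then $P_H(u)=u$. So let $\theta>0$, which implies $\|u\|_{L^p(H)}<3\delta$. Since $v\ge u/2$ and $\|v\|\le\|u\|$, \eqref{hom} gives $r(v)\le2^p$. Hence $t:=t(v)\le t_*$. Also $t\ge c$, because $t\|v\|\ge\nu/\sqrt S$ and $\cM$ is bounded. As $\|tu\|_{L^p(H)}\le\delta_0$, Lemma \ref{key} applies to $tu$ and gives
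$$
I(P_H(u))=I(tv)\le I(tu)-\frac{\theta t^2}8\|u^H-u\|^2\le I(u)-c\|v-u\|^2.
$$
In particular $P_H(u)\in\cM$. Moreover, $\|P_H(u)-u\|\le C\|v-u\|$. This follows from Lemma \ref{nehari}$(iii)$ if $\|v-u\|\le\varepsilon_0$, and from the boundedness of $\cM$ otherwise. So \eqref{drop} holds.

\emph{Step 3: $P_H(\cC_{H'}\cap\cM)\subset\cC_{H'}$ for all $H,H'\in\cH$.} Let $u\in\cC_{H'}\cap\cM$, and let $\sigma'$ be the reflection across $\partial H'$. If $H'=H$, then $u^H=u$, so $P_H(u)=u$.

If $\{H,H'\}=\{H_i^+,H_i^-\}$, then $\R^N\setminus H'\subset H$. At least half of $\int u^p$ comes from $\R^N\setminus H'$. So $\|u\|_{L^p(H)}\ge\nu/2\ge3\delta$, and again $P_H(u)=u$.

In the remaining case $\partial H$ and $\partial H'$ are orthogonal. Then $\sigma\sigma'=\sigma'\sigma$, $\sigma H'=H'$ and $\sigma'H=H$. For a.e.\ $x\in H'$ we therefore have
$$
u(x)\le u(\sigma'x),\qquad u(\sigma x)\le u(\sigma\sigma'x),
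$$
and the points $x,\sigma'x$ lie on the same side of $\partial H$. Taking minima or maxima, we get $u^H(x)\le u^H(\sigma'x)$. Thus $u^H\in\cC_{H'}$, and so $P_H(u)\in\cC_{H'}$.

\emph{Step 4: conclusion.} Define $\Phi$ by applying first $D$ and then the $2N$ maps $P_H$, in any fixed order. Property $(a)$ follows from Lemma \ref{gradient} and \eqref{drop}. Property $(b)$ follows from Lemma \ref{invariant} and Step 3.

For $(c)$, let $u=u_0,u_1,\dots,u_{2N+1}=\Phi(u)$ be the successive images. By Lemma \ref{gradient} and \eqref{drop},
$$
\sum_j\|u_{j+1}-u_j\|^2\le C\big(I(u)-I(\Phi(u))\big)\le C\alpha.
$$
Choose $\alpha$ so small that this implies $|u_j-u|_p\le\delta$ for all $j$. Then $\|u_j\|_{L^p(H)}\le2\delta$ for all $j$, so $P_H$ is applied with $\theta=\frac12$. Its output belongs to $\cC_H$ by Lemma \ref{key}, and the remaining maps preserve $\cC_H$.
\end{proof}

\section{Proof of the energy estimates}\label{S5}

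Fix $Q$ as in Corollary \ref{ground} and write $Q_y=Q(\cdot-y)$. Let $\zeta(x)=\zeta_1(x/R)$, where $\zeta_1\in C^\infty(\R^N,[0,1])$ vanishes in $B_1$ and equals $1$ outside $B_2$. Then $\zeta w\in X_0^s$ for every $w\in H^s(\R^N)$. Set
$$
\cE(w)=\frac{c_{N,s}}2\iint w(x)w(x')\frac{(\zeta(x)-\zeta(x'))^2}{|x-x'|^{N+2s}}\,dx\,dx'\quad\text{if }s<1,
$$
and $\cE(w)=\int w^2|\nabla\zeta|^2$ if $s=1$.

\begin{lemma}\label{cutoff}
Let $w=aQ_y+bQ_z$ with $a,b\in[0,A]$. Then
\begin{equation}\label{cut1}
\|\zeta w\|^2\le\|w\|^2+\cE(w),\qquad I(\zeta w)\le I(w)+\tfrac12\cE(w)+\int_{B_{2R}}F(w).
\end{equation}
If $|y|,|z|\ge L\ge8R$, then
\begin{equation}\label{cut2}
\cE(w)+\int_{B_{2R}}F(w)\le C\omega(L)^2,
\end{equation}
where $C$ may depend on $A$ and $R$, but not on $a,b,y,z,L$.
\end{lemma}

\begin{proof}
Expanding the integrands gives $\|\zeta w\|^2=\langle w,\zeta^2w\rangle+\cE(w)$. By the equation for $Q$,
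$$
\langle w,\zeta^2w\rangle=\int\big(af(Q_y)+bf(Q_z)\big)\zeta^2w\le\int\big(af(Q_y)+bf(Q_z)\big)w=\|w\|^2.
$$
This proves \eqref{cut1}.

By \eqref{decay}, $w\le C\omega(L)$ in $B_{2R}$. Since $F(w)\le Cw^2$, this bounds the second term in \eqref{cut2}, and also the first one when $s=1$. If $s<1$, then $w\le C\omega(L)$ in all of $B_{L/2}$, and $|w|_1\le C$. For $x\in B_{2R}$, splitting the integral at $|x'|=L/2$ gives
$$
\int w(x')\frac{(\zeta(x)-\zeta(x'))^2}{|x-x'|^{N+2s}}\,dx'\le C\omega(L)\int\frac{\min\{1,|x-x'|^2\}}{|x-x'|^{N+2s}}\,dx'+\frac{C|w|_1}{L^{N+2s}}\le C\omega(L).
$$
The integrand of $\cE(w)$ is symmetric and vanishes unless $x$ or $x'$ lies in $B_{2R}$. So \eqref{cut2} follows.
\end{proof}

\begin{lemma}\label{scalar}
There is $\kappa>\frac12$ such that, for all $t_1,t_2\ge0$,
$$
F(t_1+t_2)-F(t_1)-F(t_2)\ge\kappa\big(f(t_1)t_2+f(t_2)t_1\big).
$$
\end{lemma}

\begin{proof}
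We may assume that $0<t_2\le t_1$. Put $\mu=t_2/t_1$. By \eqref{hom}, we have $f(t_1+t)\ge(1+t/t_1)f(t_1)$ for $t\ge0$, and $f(t_2)\le\mu^{q-1}f(t_1)$. Hence
$$
F(t_1+t_2)-F(t_1)\ge\big(1+\tfrac\mu2\big)f(t_1)t_2,\qquad F(t_2)\le\tfrac\mu qf(t_1)t_2,\qquad f(t_2)t_1\le\mu^{q-2}f(t_1)t_2.
$$
So we can take
\[
\kappa=\min_{0\le\mu\le1}\frac{1+(\frac12-\frac1q)\mu}{1+\mu^{q-2}}>\frac12.\qedhere
\]
\end{proof}

\begin{lemma}\label{twobumps}
\begin{itemize}
\item[$(i)$] If $L$ is large enough, $|y|,|z|\ge L$ and $|y-z|=2L$, then
$$
I\big(\pi(\zeta(\ell Q_y+(1-\ell)Q_z))\big)<2m\qquad\text{for all }\ell\in[0,1].
$$
\item[$(ii)$] As $\pm y_i\to+\infty$, uniformly in the other coordinates of $y$,
$$
I(\pi(\zeta Q_y))\to m\qquad\text{and}\qquad\|\pi(\zeta Q_y)\|_{L^p(H_i^\pm)}\to0.
$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $|y|,|z|\ge L$ with $L$ large. The functions $\zeta(\ell Q_y+(1-\ell)Q_z)$ are uniformly bounded in $H^s(\R^N)$, and each of them is at least $\frac12\inf_{B_1}Q$ on some unit ball. By Lemma \ref{nehari}$(i)$, their projections have the form $\zeta w$ with $w=aQ_y+bQ_z$ and $a,b\in[0,A]$, where $A$ does not depend on $L,y,z,\ell$. By Lemma \ref{cutoff},
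\begin{equation}\label{cut3}
I(\zeta w)\le I(w)+C\omega(L)^2.
\end{equation}
If $\ell=1$, then $b=0$, so $I(w)\le m$ and $0\le\zeta w\le AQ_y$. This proves $(ii)$.

Now let $|y-z|=2L$, and put
$$
\varepsilon=\langle Q_y,Q_z\rangle=\int f(Q_y)Q_z=\int f(Q_z)Q_y.
$$
Then $\varepsilon\to0$ uniformly as $L\to\infty$. Integrating $f(Q_y)Q_z$ over the unit ball centered at $y$ and using \eqref{decay}, we also get $\varepsilon\ge c\,\omega(2L)$. By Lemma \ref{scalar},
\begin{equation}\label{inter}
I(w)\le I(aQ)+I(bQ)+ab\,\varepsilon-\kappa\int\big(f(aQ_y)\,bQ_z+f(bQ_z)\,aQ_y\big).
\end{equation}
Fix $\eta\in(0,1)$ with $2\kappa(1-\eta)^p>(1+\eta)^2$. If $|a-1|\le\eta$ and $|b-1|\le\eta$, then \eqref{inter} and \eqref{hom} give
$$
I(w)\le2m-\big(2\kappa(1-\eta)^p-(1+\eta)^2\big)\varepsilon\le2m-c\,\omega(2L).
$$
Otherwise $I(aQ)+I(bQ)\le2m-c$ by Lemma \ref{nehari}$(i)$, and so $I(w)\le2m-c+A^2\varepsilon$. In both cases, \eqref{cut3} and \eqref{omega} give $I(\zeta w)<2m$ for large $L$.
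\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S6}

Let $\alpha$, $\delta$ and $\Phi$ be given by Proposition \ref{descent}.

\begin{proposition}\label{link}
Let $\gamma:[-1,1]^N\to\cN$ be continuous, with $c^*:=\max I\circ\gamma<2m$. Suppose that, for each index $i$ and each sign,
\begin{equation}\label{faces}
I(\gamma(\xi))\le m+\alpha\quad\text{and}\quad\|\gamma(\xi)\|_{L^p(H_i^\pm)}\le\delta\qquad\text{whenever }\xi_i=\pm1.
\end{equation}
Then $(P_f)$ has a solution $u$ with $I(u)\le c^*$.
\end{proposition}

\begin{proof}
Define the continuous map $\tau:X_0^s\to\R^N$ by $\tau_i(u)=\int u^2\arctan x_i\,dx$. In $H=H_i^+$ we have $(\sigma x)_i=2R-x_i>|x_i|$. So every nonzero $u\in\cC_H$ satisfies
$$
\tau_i(u)\ge\int_Hu(\sigma x)^2\big(\arctan(2R-x_i)-\arctan|x_i|\big)\,dx>0.
$$
The case of $H_i^-$ is symmetric, and therefore
\begin{equation}\label{bary}
\pm\tau_i>0\qquad\text{on }\cC_{H_i^\pm}\setminus\{0\}.
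\end{equation}

Since $I\ge m$ on $\cM$, condition \eqref{faces} and property $(c)$ show that $\Phi\circ\gamma$ maps the face $\{\xi_i=\pm1\}$ into $\cC_{H_i^\pm}$. By $(b)$, so does $\Phi^n\circ\gamma$ for every $n\ge1$. By \eqref{bary} and the Poincar\'e--Miranda theorem, there is $\xi^n\in[-1,1]^N$ such that
$$
\tau\big(\Phi^n(\gamma(\xi^n))\big)=0.
$$
Using \eqref{bary} and $(b)$ again, we see that none of the functions $\Phi^k(\gamma(\xi^n))$, $0\le k\le n$, belongs to any of the cones $\cC_H$, $H\in\cH$. Their energies are nonincreasing in $k$ and lie in $[m,c^*]$. Hence, for some $k<n$, the function $u_n=\Phi^k(\gamma(\xi^n))$ satisfies
$$
I(u_n)-I(\Phi(u_n))\le\frac mn,\qquad\Phi(u_n)\notin\bigcup_{H\in\cH}\cC_H.
$$
By $(a)$, $\nabla I(u_n)\to0$. By $(c)$, as soon as $m/n\le\alpha$ we have $\|u_n\|_{L^p(H)}>\delta$ for every $H\in\cH$. Corollary \ref{compact} completes the proof.
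\end{proof}

To show that $e(\Omega)$ is attained, we need to know that solutions cannot escape either. We use the method of moving planes \cite{GNN}.

\begin{lemma}\label{planes}
Assume that $X_0^s\ne H^s(\R^N)$. If $u$ solves $(P_f)$ and $H$ is an open half-space containing $K$, then $\|u\|_{L^p(H)}>\delta_0$.
\end{lemma}

\begin{proof}
Suppose that $\|u\|_{L^p(H)}\le\delta_0$. In suitable coordinates $H=H_{\lambda_0}$, where $H_\lambda=\{x_1<\lambda\}$. Let $\sigma_\lambda$ be the reflection across $\partial H_\lambda$, and set
$$
E_\lambda=\{x\in H_\lambda:\ u(x)>u(\sigma_\lambda x)\},\qquad\Lambda=\{\lambda\ge\lambda_0:\ u\in\cC_{H_\lambda}\}.
$$
Since $I'(u)=0$ on $X_0^s$, Lemma \ref{key} shows that
\begin{equation}\label{small}
\lambda\ge\lambda_0\ \text{ and }\ \|u\|_{L^p(E_\lambda)}\le\delta_0\quad\Longrightarrow\quad\lambda\in\Lambda.
\end{equation}
In particular, the closed set $\Lambda$ contains $\lambda_0$.

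Let $\lambda\in\Lambda$ and $w=u\circ\sigma_\lambda-u$. Then $w\ge0$ in $H_\lambda$, and $(-\Delta)^sw+w\ge0$ in $H_\lambda\cap\Omega$. We claim that $w>0$ in $H_\lambda\cap\Omega$. Fix a bounded convex open set $W\supset K$ with $\overline W\subset H_\lambda$, so that $u\circ\sigma_\lambda\ge c>0$ in $W$. Suppose that $w(x_0)=0$ at some $x_0\in H_\lambda\cap\Omega$.

If $s<1$, the antisymmetry of $w$ gives
$$
0\le(-\Delta)^sw(x_0)=-c_{N,s}\int_{H_\lambda}w(x)\Big(\frac1{|x_0-x|^{N+2s}}-\frac1{|x_0-\sigma_\lambda x|^{N+2s}}\Big)dx.
$$
Hence $w=0$ a.e.\ in $H_\lambda$, and $u\ge c$ a.e.\ in $W$.

If $s=1$, the set $H_\lambda\cap\Omega$ is connected. Indeed, a path in $\Omega$ can be pushed into it by replacing $x_1$ with $\min\{x_1,\lambda-\epsilon\}$, for small $\epsilon>0$. So $w=0$ in $H_\lambda\cap\Omega$ by the strong maximum principle. Then $\min\{u,c\}\in H^1(W)$ equals $c$ in $W\setminus K$ and $0$ a.e.\ in $K$. A function in $H^1(W)$ with only two values is constant, so again $u\ge c$ a.e.\ in $W$.

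In both cases Lemma \ref{ideal}$(ii)$ contradicts our assumption, and the claim is proved.

By the claim and the continuity of $u$ in $\Omega$, we have $\mathbf 1_{E_{\lambda'}}\to0$ pointwise in $\Omega\setminus\partial H_\lambda$ as $\lambda'\to\lambda$. Dominated convergence and \eqref{small} show that $\Lambda$ is open in $[\lambda_0,\infty)$. Thus $\Lambda=[\lambda_0,\infty)$, and
$$
\int_{H_\lambda}u^p\le\int_{\R^N\setminus H_\lambda}u^p\qquad\text{for all }\lambda\ge\lambda_0.
$$
Letting $\lambda\to\infty$ gives $u=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $z=(L,0,\dots,0)$. The sphere $\{|y-z|=2L\}$ encloses the origin and lies in $\{|y|\ge L\}$. For $\xi\in[-1,1]^N\setminus\{0\}$, let $y(\xi)$ be the point where the ray from $0$ through $\xi$ meets this sphere, and let $\ell(\xi)=\max_i|\xi_i|$. Define
$$
\gamma(\xi)=\pi\big(\zeta\,(\ell(\xi)Q_{y(\xi)}+(1-\ell(\xi))Q_z)\big),\qquad\gamma(0)=\pi(\zeta Q_z).
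$$
The map $\gamma:[-1,1]^N\to\cN$ is continuous. If $\xi_i=\pm1$, then $\gamma(\xi)=\pi(\zeta Q_{y(\xi)})$ and $\pm y(\xi)_i\ge L/\sqrt N$. By Lemma \ref{twobumps}, $\gamma$ satisfies the hypotheses of Proposition \ref{link} when $L$ is large. Therefore $(P_f)$ has a solution and $e(\Omega)<2m$. Every solution lies in $\cN_\infty$, so $e(\Omega)\ge m$.

If $X_0^s=H^s(\R^N)$, then $e(\Omega)=m$ is attained by $Q$. Otherwise, take solutions $u_n$ with $I(u_n)\to e(\Omega)$. By Lemma \ref{planes} and Corollary \ref{compact}, a subsequence converges to a solution $u$ with $I(u)=e(\Omega)$. If $I(u)=m$, then $u$ is continuous and positive in all of $\R^N$ by Corollary \ref{ground}. This is impossible by Lemma \ref{ideal}$(ii)$, so $e(\Omega)>m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Apply Theorem \ref{T2} with $f(t)=t^{p-1}$ and $q=p$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S7}

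\emph{Large holes.} We know that $e(\Omega_\rho)<2m$ for all $\rho$. Suppose that there are $\rho_n\to\infty$ and solutions $u_n$ in $\Omega_{\rho_n}$ with $\limsup I(u_n)<2m$. By Lemma \ref{onebump}, we may assume that $u_n(\cdot+y_n)$ converges in $L^p$. Composing with orthogonal maps, which converge along a subsequence, we may also assume that $y_n=(a_n,0,\dots,0)$ with $a_n\ge0$. Finally, we may assume that $\rho_n-a_n\to l\in[-\infty,\infty]$.

The half-space $H_n=\{x_1<\rho_n+1/n\}$ contains the hole, and
$$
\int_{H_n}u_n^p=\int_{A_n}u_n(x+y_n)^p\,dx,\qquad A_n=\{x:\ x_1+a_n<\rho_n+\tfrac1n,\ |x+y_n|>\rho_n\}.
$$
We claim that a point $x$ with $x_1\ne l$ belongs to only finitely many $A_n$. If $x_1>l$, the first condition fails for large $n$. If $x_1<l$, the second one does. Indeed, when $l=\infty$ we have $|x+y_n|\le|x|+a_n<\rho_n$ for large $n$. When $l$ is finite we have $a_n\to\infty$, and so $|x+y_n|-\rho_n\to x_1-l<0$.

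Thus $\mathbf 1_{A_n}\to0$ a.e. Since $u_n(\cdot+y_n)$ converges in $L^p$, it follows that $\|u_n\|_{L^p(H_n)}\to0$. This contradicts Lemma \ref{planes}, because $\delta_0$ does not depend on the domain. Hence $e(\Omega_\rho)\to2m$ as $\rho\to\infty$.

\emph{Small holes.} Let $N>2s$ and $R=2\rho$. Here we use the test functions with one bump of \cite{BC,AMT}. Since $Q$ is bounded, scaling gives, uniformly in $y\in\R^N$,
$$
\cE(Q_y)\le C\rho^{N-2s},\qquad\int f(\zeta Q_y)\zeta Q_y\ge\|Q\|^2-C\rho^N.
$$
For small $\rho$, \eqref{cut1} and Lemma \ref{nehari}$(i)$ then give $t(\zeta Q_y)\le2$ and
$$
I(\pi(\zeta Q_y))\le m+C\rho^{N-2s}<2m\qquad\text{for all }y\in\R^N.
$$
Fix such a $\rho$. By Lemma \ref{twobumps}$(ii)$, the map $\gamma(\xi)=\pi(\zeta Q_{L\xi})$ satisfies \eqref{faces} when $L$ is large. Proposition \ref{link} yields $m\le e(\Omega_\rho)\le m+C\rho^{N-2s}$, with $C$ independent of $\rho$. \qed

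\end{document}
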